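\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}

\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\co}{^{\mathrm c}}
\newcommand{\WX}{\widetilde{WX}}

\title{A short proof of biorthogonality for\\
type $B$ and type $C$ trigonometric weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Motegi's all-cardinality biorthogonality
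relation for the trigonometric weight functions of types $B$ and $C$.
Two identities between $2\times2$ matrices show that the simple reflections
preserve the relevant pairing up to scalar factors. They carry every
off-diagonal pairing to a sum in which each term is zero. We also obtain the
triangularity, diagonal values, divisibility and Newton bounds of the
normalized functions for specializations of any cardinality. The proofs start
from the symmetrization formula and treat both types at once.
\end{abstract}

\section{Introduction}

The trigonometric weight functions of type $A$ are wavefunctions of integrable
vertex models. Rim\'anyi, Tarasov and Varchenko \cite{RTV} showed that they
represent $K$-theoretic stable envelopes and satisfy an orthogonality relation.
Motegi \cite{Motegi} recently constructed analogues of types $B$ and $C$ from
the six-vertex model with a triangular boundary \cite{MotegiIK}. They deform the
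factorial $GB$- and $GQ$-functions of Ikeda and Naruse \cite{IN}.

The specializations of these functions form a matrix indexed by all subsets of
$\{1,\dots,N\}$. The entries are described in
\cite[Theorems 2.9 and 2.14]{Motegi}. The final theorem of that paper, the
all-cardinality biorthogonality relation \cite[Theorem 4.18]{Motegi}, inverts the
matrix by taking complements and replacing $q$ with $q^{-1}$.

The only earlier proof of this relation that we know is the original one. It
derives a branching formula, factors the matrix into a branching part and a type
$A$ part, and inverts the two separately. The type $A$ part requires the
orthogonality and uniqueness theorems of \cite{RTV}, together with Grassmannian
duality. The branching part requires product formulas for its entries, a case
analysis of their factors, and an alternating sum identity proved by residues,
a degree bound and induction.

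We work instead with the whole sum before specializing it. The argument has
three steps.
\begin{itemize}
\item
The pairing of weight functions with complementary labels is symmetric in the
parameters $w_1,\dots,w_N$.
\item
A spectral variable equal to $w_1$ that occurs in both factors can be deleted
from both, at the cost of inverting $w_1$ and multiplying by a scalar.
\item
At an off-diagonal specialization, some $w_a$ is used by both factors or by
neither. We delete it if necessary and move it to the last place. Every term of
the sum then vanishes.
\end{itemize}
No branching formula, type $A$ theorem or $K$-theory is needed, and we do not use
the Yang--Baxter or reflection equations. The only summation identity required
is a partial fraction expansion.

Proving a duality by moving simple reflections across a pairing is an
established method. It underlies the orthogonality of the Yang--Baxter bases of
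Hecke algebras, due to Lascoux, Leclerc and Thibon \cite[Theorem 5.1]{LLT} in
type $A$ and to Nakasuji and Naruse \cite{NN} in general; see also
\cite{BN,AMSS}. What we add is that Motegi's triangular boundary relation, which
changes the number of spectral variables, is compatible with the same pairing as
the bulk relations. The recursive relations themselves are
\cite[Propositions 2.17 and 2.18]{Motegi}, where they are derived graphically.
We prove them here by direct algebra.

Section~2 defines the functions and states the two theorems. Section~3
establishes the properties of the specializations and the recursive relations.
Section~4 proves biorthogonality, and Section~5 comments on the scope of the
argument.

\section{Type $B$ and $C$ trigonometric weight functions}

\subsection{Symmetrization formula and normalization}

Let $q$ and $\bw=(w_1,\dots,w_N)$ be indeterminates, and let
$[N]=\{1,\dots,N\}$. For $\bI\subset[N]$ put $\bI\co=[N]\setminus\bI$ and
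$|\lambda(\bI)|=\sum_{i\in\bI}i$. The type $X\in\{B,C\}$ enters only through
\[
d=1\quad(X=B),\qquad d=2\quad(X=C).
\]
For $1\le i\le N$, set
\begin{gather*}
f_0(x)=\prod_{c=1}^N(1-qxw_c),\qquad
f_i(x)=(1-x^d)\prod_{c<i}(1-xw_c)\prod_{c>i}(1-qxw_c),\\
h(x,y)=\frac{(x-qy)(1-xy)}{x-y}.
\end{gather*}

\begin{Definition}
Let $\bx=(x_1,\dots,x_n)$ and $|\bI|=r$. A \emph{placement} is a map
$p:[n]\to\bI\cup\{0\}$ that takes each value in $\bI$ exactly once. We call
$p(j)$ the position of $x_j$. Summing over placements, put
\begin{equation}\label{eq:U}
U_\bI(\bx|\bw)=\sum_p\ \prod_{j=1}^n f_{p(j)}(x_j)
\prod_{p(j)<p(k)}h(x_j,x_k)
\prod_{\substack{j<k\\p(j)=p(k)=0}}(1-qx_jx_k).
\end{equation}
The weight function of type $X$ is
$WX_{N,n,r}(\bu|\bw|\bI)=(1-q)^rU_\bI(\bx|\bw)$, where $x_j=u_j^{-1}$.
\end{Definition}

This is the symmetrization formula of
\cite[Theorem 2.1, Definition 2.2]{Motegi} in the variables $u_j^{-1}$. Indeed,
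for $\bI=\{i_1<\dots<i_r\}$, the term of $\sigma\in S_n$ in that formula
corresponds to the placement with $p(\sigma(j))=i_j$ for $j\le r$, and each
placement arises $(n-r)!$ times.

We have $U_\bI=0$ when $n<r$. The function $U_\bI$ is symmetric in $\bx$, and its
product with $\prod_{j<k}(x_j-x_k)$ is an antisymmetric polynomial. Hence $U_\bI$
is a polynomial in $\bx$, $\bw$ and $q$.

For $\bM\subset[N]$, put
\[
\Pi_\bM=\prod_{a\in\bM}(1-qw_a^d)
\prod_{\substack{a,b\in\bM\\a<b}}(1-qw_aw_b),\qquad
E_\bM=\prod_{\substack{a,b\in\bM\\a\ne b}}(1-qw_a/w_b).
\]

\begin{Definition}
The normalized weight function is
$\WX_{N,n,r}(\bu|\bw|\bI)=U_\bI(\bx|\bw)/\mathcal E_n(\bu)$, where
$x_j=u_j^{-1}$ and
\[
\mathcal E_n(\bu)=
\frac{\prod_{j\ne k}(1-qu_k/u_j)\ \prod_j(1-qu_j^d)\ \prod_{j,c}(1-qu_jw_c)}
{\Pi_{[N]}\ \prod_{j\le k}(1-qu_ju_k)}.
\]
\end{Definition}

Here $(1-q)^r\mathcal E_n$ is the factor $\mathcal E^X_{N,n,r}$ of
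\cite[Definitions 2.8 and 2.13]{Motegi}. For $\bM=\{m_1<\dots<m_s\}$ with
$s\le n$, we use the tuples
\[
\bw_\bM=(w_{m_1},\dots,w_{m_s},\underbrace{1,\dots,1}_{n-s}),\qquad
\bx_\bM=(w_{m_1}^{-1},\dots,w_{m_s}^{-1}).
\]

\begin{lem}\label{lem:special}
We have
$\WX_{N,n,r}(\bw_\bM|\bw|\bI)=\Pi_{\bM\co}\,U_\bI(\bx_\bM|\bw)/E_\bM$.
\end{lem}

\begin{proof}
Since $f_i(1)=0$ for $i\ge1$ and $h(1,x)=1-qx$, appending an entry $1$ to $\bx$
multiplies $U_\bI$ by $f_0(1)\prod_j(1-qx_j)$. This factor is also
$\mathcal E_{n+1}(\bu,1)/\mathcal E_n(\bu)$. We may therefore take $n=s$, and
then $\mathcal E_s(\bw_\bM)=E_\bM/\Pi_{\bM\co}$.
\end{proof}

\subsection{Specializations and biorthogonality}

Write $\bM\ge\bI$ if $s\ge r$ and $m_{s-r+j}\ge i_j$ for $1\le j\le r$. This
implies $|\lambda(\bM)|\ge|\lambda(\bI)|$, with equality only if $\bM=\bI$. Put
\begin{gather*}
\Theta_\bM=\prod_{a\in\bM}(1-w_a^{-d})
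\prod_{\substack{a,b\in\bM\\a<b}}(1-w_a^{-1}w_b^{-1}),\\
H_\bM=\Theta_\bM\prod_{\substack{b\in\bM,\ c\notin\bM\\c<b}}(1-w_c/w_b),\qquad
V_\bM=\Pi_{\bM\co}\prod_{\substack{b\in\bM,\ c\notin\bM\\c>b}}(1-qw_c/w_b).
\end{gather*}
In the root notation of \cite{Motegi}, $H_\bM$ is the product of the
$1-e^{-\alpha}$ over the inversion set, and $V_\bM$ is the product of the
$1-qe^{\alpha}$ over the ascent set. The \emph{$\bM$-degree} of a Laurent
monomial is defined by giving $w_a$ degree $1$ for $a\in\bM$ and degree $2$
for $a\notin\bM$. The following two theorems are Motegi's, apart from a small
strengthening of (ii) noted in Section~5.

\begin{thm}\label{thm:properties}
Let $|\bI|=r$, $|\bM|=s$, $n\ge\max(r,s)$, and
$F=\WX_{N,n,r}(\bw_\bM|\bw|\bI)$.
\begin{enumerate}
\item[\rm(i)] $F=0$ unless $\bM\ge\bI$. If $\bM=\bI$, then $F=H_\bM V_\bM$.
\item[\rm(ii)] $F$ lies in $\mathbb C(q)[w_1^{\pm1},\dots,w_N^{\pm1}]$ and is
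divisible by $V_\bM$. If $s=r$, it is divisible by $\Theta_\bM V_\bM$.
\item[\rm(iii)] The $\bM$-degree of each monomial of $F$ lies in
\[
\bigl[-s(s-1)-dr,\ (N-s)(2N-s+2d-2)-|\bI\setminus\bM|\,\bigr].
\]
\end{enumerate}
\end{thm}

For $s=r$ and $\bM\ne\bI$ we have $|\bI\setminus\bM|\ge1$, so (iii) includes the
$\bM$-smallness of \cite[Theorems 2.9 and 2.14]{Motegi}. Since the diagonal
values are nonzero, we can define
\begin{equation}\label{eq:A}
\mathsf A^X_{\bM,\bI}(\bw,q)
=\frac{\WX_{N,N,|\bI|}(\bw_\bM|\bw|\bI)}{\WX_{N,N,|\bM|}(\bw_\bM|\bw|\bM)}
=\frac{U_\bI(\bx_\bM|\bw)}{U_\bM(\bx_\bM|\bw)}.
\end{equation}

\begin{thm}[All-cardinality biorthogonality]\label{thm:main}
Let $X\in\{B,C\}$. For all $\bM,\bL\subset[N]$,
\begin{equation}\label{eq:main}
\sum_{\bI\subset[N]}q^{|\lambda(\bI)|-|\lambda(\bL)|}\,
\mathsf A^X_{\bM,\bI}(\bw,q)\,
\mathsf A^X_{\bL\co,\bI\co}(\bw,q^{-1})=\delta_{\bM,\bL}.
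\end{equation}
\end{thm}

\section{Algebraic properties of the weight functions}

\subsection{Proof of Theorem~\ref{thm:properties}}

All three parts are checked term by term. The support argument and the degree
count are those of \cite{Motegi}, and the divisibility argument adapts the type
$A$ one in \cite{RTV}. Only (i) is needed for Theorem~\ref{thm:main}.

\begin{proof}
We use Lemma~\ref{lem:special}, and index the entries of $\bx_\bM$ by $\bM$, so
that a placement is a map $p:\bM\to\bI\cup\{0\}$. Note that
\begin{equation}\label{eq:h}
h(w_c^{-1},w_b^{-1})=\frac{1-qw_c/w_b}{1-w_c/w_b}\,(1-w_b^{-1}w_c^{-1}).
\end{equation}
Since $f_i(w_b^{-1})=0$ for $i>b$, a nonzero term of \eqref{eq:U} has
$p(b)\le b$ for all $b\in\bM$.

(i) In such a term, $i_j,\dots,i_r$ have distinct preimages, all at least $i_j$.
Thus $\bM\ge\bI$. If $\bM=\bI$, then $p$ is the identity. The denominators in
\eqref{eq:h} cancel the factors $1-w_c/w_b$ of $f_b(w_b^{-1})$ with $c\in\bM$,
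and the term equals $E_\bM H_\bM V_\bM/\Pi_{\bM\co}$.

(ii) Let $b\in\bM$ and $c\ne b$, with $c>b$ or $c\in\bM$. We claim that
$1-qw_c/w_b$ occurs in the numerator of every nonzero term. If $c>p(b)$, it
occurs in $f_{p(b)}(w_b^{-1})$. Otherwise $c\le p(b)\le b$, so $c\in\bM$ and
$p(c)\le c\le p(b)$. A nonzero position is occupied only once, so $p(c)<p(b)$,
and the factor occurs in \eqref{eq:h}.

The product of these binomials is $E_\bM V_\bM/\Pi_{\bM\co}$. When $s=r$, position
$0$ is empty and every numerator contains $\Theta_\bM$ as a further factor. All
these factors are coprime to the denominators $1-w_c/w_b$. Their product
therefore divides the Laurent polynomial $U_\bI(\bx_\bM|\bw)$.

(iii) The denominators in \eqref{eq:h} and the factor $E_\bM$ are homogeneous of
$\bM$-degree $0$, so they can be ignored. The inhomogeneous factors of a term
are $\binom s2$ pair factors with degrees in $[-2,0]$, $r$ factors $1-x^d$ with
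degrees in $[-d,0]$, and $s(N-s)-|\bI\setminus\bM|$ factors $1-xw_c$ or
$1-qxw_c$, $c\notin\bM$, with degrees in $[0,1]$. The degrees of $\Pi_{\bM\co}$
lie in $[0,2(N-s)(N-s-1+d)]$. These intervals add up to the stated one.
\end{proof}

\subsection{Recursive relations}

For $1\le i<N$, call $(\bI,\bJ)$ an \emph{$i$-pair} if $i\in\bI$, $i+1\notin\bI$,
and $\bJ$ arises from $\bI$ by replacing $i$ with $i+1$. Call it a
\emph{$0$-pair} if $1\notin\bI$ and $\bJ=\bI\cup\{1\}$. Put
\[
U_{\bI,\bJ}=\begin{pmatrix}U_\bI\\U_\bJ\end{pmatrix},\quad
\mathsf R(z)=\begin{pmatrix}1-q&q(1-z)\\1-z&(1-q)z\end{pmatrix},\quad
\mathsf K(z)=\begin{pmatrix}1-q&0\\1-z&(1-q)z\end{pmatrix}.
\]
Let $s_i$ exchange $w_i$ and $w_{i+1}$.

\begin{prop}\label{prop:bulk}
Let $1\le i<N$ and $z=w_{i+1}/w_i$. Every $i$-pair satisfies
\[
(1-qz)\,U_{\bI,\bJ}(\bx|s_i\bw)=\mathsf R(z)\,U_{\bI,\bJ}(\bx|\bw).
\]
If $\bI$ contains both or neither of $i$ and $i+1$, then $U_\bI$ is
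$s_i$-invariant.
\end{prop}

\begin{proof}
The $f_k$ with $k\ne i,i+1$ are $s_i$-invariant, which settles the case where
$\bI$ contains neither index. Up to a common invariant factor, $f_i(x)$ and
$f_{i+1}(x)$ are $1-qxw_{i+1}$ and $1-xw_i$.

For an $i$-pair, the terms of $U_\bJ$ are those of $U_\bI$ with $f_i$ changed to
$f_{i+1}$. The relation thus follows from
\[
(1-qz)\begin{pmatrix}1-qxw_i\\1-xw_{i+1}\end{pmatrix}
=\mathsf R(z)\begin{pmatrix}1-qxw_{i+1}\\1-xw_i\end{pmatrix}.
\]
If $i,i+1\in\bI$, add the two terms that differ by exchanging the variables $x,y$
at these positions. The result is an invariant factor times
\begin{align*}
&(1-qxw_{i+1})(1-yw_i)\frac{x-qy}{x-y}+(x\leftrightarrow y)\\
&\qquad=(1+q)(1+qxyw_iw_{i+1})-q(x+y)(w_i+w_{i+1}),
\end{align*}
which is invariant as well.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $\bw'=(w_2,\dots,w_N)$ and let $t$ be a variable. Every $0$-pair satisfies
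\begin{equation}\label{eq:boundary}
U_{\bI,\bJ}(\bx,t\,|\,t^{-1},\bw')
=\kappa(\bx)\,\mathsf K(t^d)\,U_{\bI,\bJ}(\bx\,|\,t,\bw'),
\end{equation}
where $\kappa(\bx)=\prod_{j=1}^n(1-qx_j/t)\prod_{c=2}^N(1-qtw_c)$.
\end{prop}

\begin{proof}
We first reduce to $N=1$. On the left, $f_i(t)=0$ for $i\ge2$, so $t$ has position
$0$ or $1$. Fix the entries of $\bx$ at the positions in $\bI$, and compare the
resulting partial sums on the two sides. For such an entry $y$, the factors
involving both $y$ and $t$ agree, because
\[
(1-y/t)\,h(t,y)=(1-qy/t)(1-yt).
\]
The other factors involving a fixed entry, or some $w_c$ with $c\ge2$, are common
to all terms on both sides. Cancelling them leaves \eqref{eq:boundary} for $N=1$
and $\bI=\emptyset$ in the remaining variables.

Now let $N=1$, and put
\begin{equation}\label{eq:g}
g(x,y)=\frac{h(x,y)}{1-qxy}=1+\frac{(1-q)\,y\,(1-x^2)}{(x-y)(1-qxy)},\qquad
G_k=\prod_{j\ne k}g(x_j,x_k).
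\end{equation}
Formula \eqref{eq:U} reads
\[
U_\emptyset(\bx|w)=\prod_j(1-qx_jw)\prod_{j<k}(1-qx_jx_k),\qquad
\frac{U_{\{1\}}(\bx|w)}{U_\emptyset(\bx|w)}=\sum_k\frac{1-x_k^d}{1-qx_kw}\,G_k.
\]
The product formula gives the first row of \eqref{eq:boundary}. Divide the second
row by $\kappa(\bx)U_\emptyset(\bx|t)=U_\emptyset(\bx,t|t^{-1})/(1-q)$. It becomes
\[
(1-t^d)\Bigl(\prod_jg(x_j,t)-1\Bigr)
=\sum_k(1-q)(1-x_k^d)
\Bigl(\frac{t^d}{1-qtx_k}-\frac{g(t,x_k)}{1-qx_k/t}\Bigr)G_k.
\]
For $d=1$ and for $d=2$, we have
\[
(1-x^d)\Bigl(t^d-\frac{t(1-tx)}{t-x}\Bigr)=(1-t^d)\,\frac{t(1-x^2)}{x-t}.
\]
By \eqref{eq:g}, the coefficient of $G_k$ above is therefore
$(1-t^d)(g(x_k,t)-1)$. It remains to show that
\begin{equation}\label{eq:pf}
\prod_jg(x_j,t)=1+\sum_k\bigl(g(x_k,t)-1\bigr)G_k.
\end{equation}
With $\xi(t)=qt+t^{-1}$, equation \eqref{eq:g} says
\[
g(x,t)=1+\frac{(1-q)(x^{-1}-x)}{\xi(t)-\xi(x)}.
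\]
Thus the left side of \eqref{eq:pf} is a rational function of $\xi(t)$ with simple
poles at the $\xi(x_k)$ and value $1$ at infinity. The right side is its partial
fraction expansion.
\end{proof}

\section{All-cardinality biorthogonality}

\subsection{The pairing}

A bar denotes the substitution $q\mapsto q^{-1}$, with all other variables fixed.
For tuples $\bx$ and $\by$ of any lengths, define
\begin{equation}\label{eq:P}
\mathcal P(\bx;\by|\bw)=\sum_{\bI\subset[N]}q^{|\lambda(\bI)|}\,
U_\bI(\bx|\bw)\,\overline U_{\bI\co}(\by|\bw).
\end{equation}
This polynomial is symmetric in $\bx$ and symmetric in $\by$.

\begin{prop}\label{prop:pairing}
The polynomial $\mathcal P$ is also symmetric in $\bw$, and
\begin{equation}\label{eq:Pboundary}
\mathcal P(\bx,t;\by,t\,|\,t^{-1},\bw')
=(1-q)(1-q^{-1})\,t^d\kappa(\bx)\overline\kappa(\by)\,
\mathcal P(\bx;\by\,|\,t,\bw').
\end{equation}
\end{prop}

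\begin{proof}
Let $(\bI,\bJ)$ be an $i$-pair, $0\le i<N$. Then $(\bJ\co,\bI\co)$ is also an
$i$-pair, and $|\lambda(\bJ)|=|\lambda(\bI)|+1$. So the terms of \eqref{eq:P}
indexed by $\bI$ and $\bJ$ add up to
\[
q^{|\lambda(\bI)|}\,U_{\bI,\bJ}(\bx|\bw)^{\mathsf T}\,\mathsf S\,
\overline U_{\bJ\co,\bI\co}(\by|\bw),\qquad
\mathsf S=\begin{pmatrix}0&1\\q&0\end{pmatrix}.
\]
Matrix multiplication gives
\begin{align*}
\mathsf R(z)^{\mathsf T}\,\mathsf S\,\overline{\mathsf R}(z)
&=(1-qz)(1-q^{-1}z)\,\mathsf S,\\
\mathsf K(z)^{\mathsf T}\,\mathsf S\,\overline{\mathsf K}(z)
&=(1-q)(1-q^{-1})\,z\,\mathsf S.
\end{align*}
For $i\ge1$, the first identity and Proposition~\ref{prop:bulk} show that the
contribution of each $i$-pair is $s_i$-invariant. In every remaining term, both
factors are invariant. This proves the symmetry. The $0$-pairs partition the
subsets of $[N]$, so the second identity and Proposition~\ref{prop:boundary} give
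\eqref{eq:Pboundary}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that $\bM=\bL$. By Theorem~\ref{thm:properties}\,(i), a nonzero term of
\eqref{eq:main} has $\bM\ge\bI$ and $\bM\co\ge\bI\co$. These force
$|\lambda(\bI)|=|\lambda(\bM)|$, and hence $\bI=\bM$. That term equals $1$.

Suppose that $\bM\ne\bL$. By \eqref{eq:A}, we must show that
$\mathcal P(\bx_\bM;\bx_{\bL\co}|\bw)=0$. Choose $a$ in the symmetric difference
of $\bM$ and $\bL$. It belongs to both of $\bM$ and $\bL\co$, or to neither. Let
$\bw'$ now denote $\bw$ with $w_a$ removed, and put
\[
\bx=\bx_{\bM\setminus\{a\}},\qquad \by=\bx_{\bL\co\setminus\{a\}}.
\]
For the parameters $(\bw',v)$, with $v$ arbitrary, we have
\[
f_N(x)=\overline f_N(x)=(1-x^d)\prod_{c\ne a}(1-xw_c).
\]
This vanishes at every entry of $\bx$ and of $\by$. Since $N$ lies in $\bI$ or in
$\bI\co$, every term of $\mathcal P(\bx;\by|\bw',v)$ is zero. By symmetry in the
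parameters,
\[
\mathcal P(\bx;\by\,|\,v,\bw')=0\qquad\text{for every }v.
\]
If $a$ belongs to neither set, take $v=w_a$. If it belongs to both, take
$v=t=w_a^{-1}$ and apply \eqref{eq:Pboundary}. In each case we obtain
$\mathcal P(\bx_\bM;\bx_{\bL\co}|w_a,\bw')=0$, and symmetry in the parameters
finishes the proof.
\end{proof}

The two inversion formulas on which the original proof rests,
\cite[Lemma 4.19 and Proposition 4.22]{Motegi}, now follow from the theorem. Let
$\widehat\Phi$ be the part of $\mathsf A^X$ with $|\bM|=|\bI|$, and put
$\widehat{\mathrm{Br}}{}^X=\mathsf A^X\widehat\Phi^{-1}$. These are the type $A$
and branching matrices of \cite{Motegi}.

\begin{corollary}
For $Y=\widehat\Phi$ and for $Y=\widehat{\mathrm{Br}}{}^X$, we have
\[
(Y^{-1})_{\bI,\bL}=q^{|\lambda(\bI)|-|\lambda(\bL)|}\,\overline Y_{\bL\co,\bI\co}.
\]
\end{corollary}

\begin{proof}
Denote the matrix on the right by $Y^\dagger$. Then
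$(YZ)^\dagger=Z^\dagger Y^\dagger$, and Theorem~\ref{thm:main} says
$(\mathsf A^X)^\dagger=(\mathsf A^X)^{-1}$. Both $\mathsf A^X$ and
$(\mathsf A^X)^\dagger$ are block lower triangular with respect to cardinality.
Taking diagonal blocks gives $\widehat\Phi^\dagger=\widehat\Phi^{-1}$, and then
$(\mathsf A^X\widehat\Phi^{-1})^\dagger=\widehat\Phi\,(\mathsf A^X)^{-1}$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} is \cite[Theorem 4.18]{Motegi} in full.
Theorem~\ref{thm:properties} contains
\cite[Theorems 2.9, 2.14, 4.6 and 4.14]{Motegi}. For $s>r$ it gives divisibility
by the whole ascent product $V_\bM$, where \cite{Motegi} states divisibility by
$\Pi_{\bM\co}$.

We have neither used nor reproved the uniqueness characterizations, the explicit
branching coefficients, or the equal-cardinality orthogonality relation of
\cite{Motegi}. The last of these is a reformulation of the type $A$ relation of
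\cite{RTV}.

\begin{thebibliography}{9}

\bibitem{AMSS}
P.~Aluffi, L.~C.~Mihalcea, J.~Sch\"urmann and C.~Su,
\emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications
to Casselman's problem}, arXiv:1902.10101.

\bibitem{BN}
D.~Bump and M.~Nakasuji,
\emph{Casselman's basis of Iwahori vectors and Kazhdan--Lusztig polynomials},
arXiv:1710.03185.

\bibitem{IN}
T.~Ikeda and H.~Naruse,
\emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions},
Adv. Math. \textbf{243} (2013), 22--66.

\bibitem{LLT}
A.~Lascoux, B.~Leclerc and J.-Y.~Thibon,
\emph{Flag varieties and the Yang--Baxter equation},
Lett. Math. Phys. \textbf{40} (1997), 75--90.

\bibitem{MotegiIK}
K.~Motegi,
\emph{Symmetric functions and wavefunctions of the six-vertex model by
Izergin--Korepin analysis}, arXiv:1703.07924.

\bibitem{Motegi}
K.~Motegi,
\emph{Type $B$- and $C$- trigonometric weight functions}, arXiv:2610.15344.

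\bibitem{NN}
M.~Nakasuji and H.~Naruse,
\emph{Yang--Baxter basis of Hecke algebra and Casselman's problem (extended
abstract)}, arXiv:1512.04485.

\bibitem{RTV}
R.~Rim\'anyi, V.~Tarasov and A.~Varchenko,
\emph{Trigonometric weight functions as $K$-theoretic stable envelope maps for
the cotangent bundle of a flag variety},
J. Geom. Phys. \textbf{94} (2015), 81--119, arXiv:1411.0478.

\end{thebibliography}

\end{document}
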